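\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\chp}{\mbox{\ae}}
\newcommand{\cH}{{\cal H}}
\begin{document}

\title{Exact Limit of the Quantum Chaoticity Criterion\\ for the Diamagnetic Kepler Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}{\bf Abstract:}\end{center}
{\small
We find the strength function of a highly excited Coulomb shell $(n,m)$ in a homogeneous magnetic field $\gamma$, with an error bound that holds at all field strengths. The limit depends only on $\gamma^2n^7$ and $m/n$. At every fixed scaled energy $\epsilon<0$ it is a Marchenko--Pastur law. This determines the chaoticity parameter of Bunakov, Ivanov and Panin, which for $m=0$ grows as $0.0102\,n/|\epsilon|^3$. Their critical scaled energy therefore tends to $-\infty$ like $-n^{1/3}$, and its agreement with the classical threshold at $n=10$ does not persist.
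}

\section{Introduction}

Classical chaos is measured by the rate at which neighbouring orbits separate. A quantum system offers no orbits to compare, so a different measure is needed. Bunakov and coworkers [1--3] base theirs on the loss of good quantum numbers.

Let $H=H_0+V$, where $H_0$ is highly symmetric and $V$ breaks the symmetry. The strength function of a degenerate level of $H_0$ is the distribution of the energy $H$ in the states of that level, averaged over them. The spreading width $\Gamma_{spr}$ is the length of the energy interval that holds half of this distribution. The chaoticity parameter is
\begin{equation}
\chp=\Gamma_{spr}/D_0 ,
\end{equation}
where $D_0$ is the level spacing of $H_0$. Global chaos is held to begin at $\chp=1$. Ref.~[1] takes the strength function to be Lorentzian and proposes the classical limits
\begin{equation}\label{claim}
\Gamma_{spr}/\hbar\to\Lambda,\qquad \chp\to\Lambda T/2\pi ,
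\end{equation}
where $\Lambda$ is the Lyapunov exponent and $T$ the period. Its main result is a numerical test on the shell $n=10$, $m=0$ of hydrogen in a magnetic field. There $\chp$ reaches unity at the scaled energy $\epsilon\approx-0.45$, near the classical threshold $-0.48$. Ref.~[3] adds an estimate of the critical perturbation, with the same interpretation.

Several parts of the answer are anticipated in the physics literature. Hydrogen shells are known to mix when $\gamma^2n^7$ is of order one [4]. Strength functions are expected to pass from a perturbative to a classical shape as the perturbation grows [5--7], and this passage has been worked out semiclassically in one dimension [8]. Amplitudes like those in Eq.~(\ref{pk}) below appear in the correspondence principle of Percival and Richards [9]. These treatments give no error bounds.

The rigorous results we know for such degenerate systems concern perturbations much smaller than $D_0$. They include the cluster theorems of Weinstein [10] and of Uribe and Villegas-Blas [11], and the Loschmidt echo on Zoll manifolds [12, Prop.~2.6]. For hydrogen in a magnetic field, Avenda\~no-Camacho, Hislop and Villegas-Blas [13] require $\gamma=O(n^{-39/2-\delta})$ in atomic units. The criterion is decided at $\gamma\sim n^{-7/2}$, and the classical transition takes place at $\gamma\sim n^{-3}$.

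Here we prove one limit law that covers all $\gamma>0$ and all $m$. It gives the asymptotic value of $\chp$ at every field, and it shows that Eq.~(\ref{claim}) fails for this system.

\section{Diamagnetic Kepler Problem}

We use atomic units, fix $l_z=m$, and drop the constant $\gamma m/2$. We may then take $m\ge0$, and
\begin{equation}
H=H_0+\frac{\gamma^2\rho^2}{8},\qquad H_0=\frac{p^2}{2}-\frac1r ,
\end{equation}
where $\rho$ is the distance from the field axis. The shell $E_n=-1/2n^2$ contains $d=n-m$ states. Put
\begin{equation}\label{scal}
h=\frac1n,\quad b=\frac mn,\quad \epsilon=E_n\gamma^{-2/3},\quad
\lambda=\frac{\gamma^2n^7}{8}=\frac{n}{64|\epsilon|^3},\quad
\cH=\frac{n^3}{\lambda}(H-E_n).
\end{equation}
The strength function $S$ is the spectral measure of $\cH$, averaged over an orthonormal basis of the shell.

For a probability measure $\mu$, let $W(\mu)$ be the least length of an interval of weight at least $1/2$. Any other choice of a half-weight interval gives a larger width. With the unperturbed spacing $D_0=n^{-3}$ we have
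\begin{equation}
\Gamma_{spr}=\lambda n^{-3}W(S),\qquad \chp=\lambda W(S).
\end{equation}

\subsection{The limit law}

In units of $n^2$, the parabolic coordinates $r\pm z$ on a Kepler orbit are
\begin{equation}\label{X}
X_i=A_i-2c_i\cos\theta_i\quad(i=1,2),\qquad R=\frac{X_1+X_2}{2},\qquad v=X_1X_2 .
\end{equation}
Thus $R$ stands for $r/n^2$ and $v$ for $\rho^2/n^4$. The orbits of the shell are labelled by $a\in[0,1]$ and an angle $\delta$, through
\begin{equation}\label{par}
a_1=(1-b)a,\quad a_2=(1-b)(1-a),\quad A_i=2a_i+b,\quad c_i=\sqrt{a_i(a_i+b)},
\end{equation}
and $(\theta_1,\theta_2)=(s+\delta,s)$. The time $t=\int_0^sR\,ds'$ has period $2\pi$. The time average of $v$ is
\begin{equation}\label{vbar}
\bar v=\tfrac12(3A_1A_2-b^2)+4c_1c_2\cos\delta .
\end{equation}
Up to an affine change, this is the invariant $\Sigma$ of Solov'ev and Herrick [14].

For integer $k$ define the weights
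\begin{equation}\label{pk}
p_k=\left|\frac1{2\pi}\int_0^{2\pi}\exp\Big(ikt-i\lambda\int_0^t(v-\bar v)\,dt'\Big)dt\right|^2 .
\end{equation}
They sum to one. Let $\mu_{\lambda,b}$ be the probability measure given by
\begin{equation}\label{mu}
\int f\,d\mu_{\lambda,b}=\int_0^1da\int_0^{2\pi}\frac{d\delta}{2\pi}\sum_kp_k\,f\Big(\bar v+\frac k\lambda\Big).
\end{equation}
Let $\mu_{0,b}$ be the distribution of $\bar v$. For $b<1$ let
\begin{equation}\label{MP}
d\mu_{\infty,b}(y)=\frac{\sqrt{4y-(y+b^2)^2}}{2\pi(1-b)(y+b^2)}\,dy
\end{equation}
on the interval where the root is real. The variable $y+b^2$ then has the Marchenko--Pastur law [15] with ratio $(1-b)/(1+b)$ and mean $1+b$. A different link between that law and hydrogen, through the radial equation, is noted in [16].

Write $G_\mu(w)=\int(y-w)^{-1}d\mu(y)$.

\begin{theorem}
For each $w$ with ${\rm Im}\,w>0$ there is a constant $C(w)$ such that, for all $0\le m<n$ and all $\gamma>0$,
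\begin{equation}\label{main}
|G_S(w)-G_{\mu_{\lambda,b}}(w)|\le\frac{C(w)}{\sqrt{n(n-m)}},\qquad
|G_{\mu_{\lambda,b}}(w)-G_{\mu_{\infty,b}}(w)|\le\frac{C(w)}{\lambda}.
\end{equation}
\end{theorem}

For the proof we solve the classical resolvent equation, transfer its solution to the Laguerre basis, and estimate the remainder. Below, $\eta={\rm Im}\,w$, and constants depend only on $w$ and on the number of derivatives taken.

\subsection{The classical equation}

Let the parameters in (\ref{X}) range over the compact convex set $A_1+A_2=2$, $0\le2c_i\le A_i$, which contains all the values (\ref{par}). Let $\|\cdot\|_k$ be the $C^k$ norm in the angles and these parameters. A bracket $\{f\}$ denotes the mean over the two angles. Put $D=-i(\partial_{\theta_1}+\partial_{\theta_2})$ and $u_0=1/(v-w)$.

\begin{lemma}
The equation
\begin{equation}\label{tr}
\lambda^{-1}Du+R(v-w)u=R
\end{equation}
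has a unique smooth solution on the torus. The function $g=(v-w)u-1$ satisfies
\begin{equation}\label{g}
\|g\|_k\le C_k\max(1,\lambda)^{2k/3-1},\qquad k=0,1,2,\dots
\end{equation}
For the parameters {\rm(\ref{par})},
\begin{equation}\label{Gcl}
G_{\mu_{\lambda,b}}=\int_0^1\{Ru\}\,da,\qquad G_{\mu_{\infty,b}}=\int_0^1\{Ru_0\}\,da .
\end{equation}
\end{lemma}

\begin{proof}
Replace the right side of (\ref{tr}) by a smooth function $f$, and write $\theta-s$ for $(\theta_1-s,\theta_2-s)$. The unique periodic solution is
\begin{equation}\label{sol}
u_f(\theta)=i\lambda\int_0^\infty\exp\Big(-i\lambda\int_0^s[R(v-w)](\theta-s')\,ds'\Big)f(\theta-s)\,ds .
\end{equation}
The exponential has modulus $\exp(-\lambda\eta\int_0^sR)$. Since $R=1-c_1\cos\theta_1-c_2\cos\theta_2$ with $c_1+c_2\le1$,
\[
\int_0^sR\,ds'\ge s-2|\sin(s/2)|\ge c\min(s^3,s)
\]
for an absolute $c>0$. Hence $u_f$ is smooth, and
\begin{equation}\label{two}
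\|u_f\|_0\le C(1+\lambda)^{2/3}\|f\|_0,\qquad
|f|\le R\ \Longrightarrow\ \|u_f\|_0\le1/\eta .
\end{equation}
Every derivative of $u_f$ solves the same equation, with a right side built from derivatives of $f$ and lower derivatives of $u_f$. Therefore
\begin{equation}\label{ind}
\|u_f\|_k\le C_k(1+\lambda)^{2/3}\big(\|f\|_k+\|u_f\|_{k-1}\big).
\end{equation}
This gives (\ref{g}) for $\lambda\le1$.

For $\lambda>1$, note that $u-u_0=u_0g$ equals $u_f$ with $f=-\lambda^{-1}Du_0$. Because $v$ is a quadratic form in $X_1,X_2\ge0$, we have $|Dv|\le CR$. The second bound in (\ref{two}) now gives $\|u-u_0\|_0\le C/\lambda$. Induction with (\ref{ind}) gives (\ref{g}).

On one orbit, Eq.~(\ref{tr}) reads $(-i\lambda^{-1}d/dt+v-w)u=1$. The operator $-i\lambda^{-1}d/dt+v$ on the circle has the exponentials in (\ref{pk}) as an orthonormal eigenbasis, with eigenvalues $\bar v+k/\lambda$. Since $R\,d\theta_1d\theta_2=dt\,d\delta$, the first identity in (\ref{Gcl}) follows.

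For the second we need the distribution of $v$ under $R\,da\,d^2\theta/(2\pi)^2$. Put $F_i=X_i+b^2/X_i$. For fixed $a$ and uniform $\theta_i$, the variable $X_i$ has the arcsine density $\pi^{-1}[X_i(2A_i-F_i)]^{-1/2}$. The parameter $A_1=2-A_2$ is uniform on $[b,2-b]$, and
\[
\int_{F_1/2}^{2-F_2/2}\frac{dA_1}{\sqrt{(2A_1-F_1)(4-2A_1-F_2)}}=\frac\pi2 .
\]
So $(X_1,X_2)$ has density $R/[4\pi(1-b)\sqrt v]$ on the set $F_1+F_2<4$, which is the set $R<2v/(v+b^2)$. With $\zeta=(X_1-X_2)/2$ we have $R^2=v+\zeta^2$ and $R\,dX_1dX_2=dv\,d\zeta$. Integration over $\zeta$ gives (\ref{MP}).
\end{proof}

The second bound of Theorem 1 follows from (\ref{Gcl}) and the case $k=0$ of (\ref{g}). The last computation also shows that for $b=0$ the point $(\sqrt v,\zeta)$ is uniformly distributed on a half-disc of radius $2$.

\subsection{The quantum equation}

We use the standard Sturmian representation [4]. Put $x_{1,2}=(r\pm z)/n$, $\hat X_i=hx_i$, $\hat R=(\hat X_1+\hat X_2)/2$ and $\hat v=\hat X_1\hat X_2$. Let $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2(dx_1dx_2)$. Up to a constant factor, the physical scalar product is $\langle f,f'\rangle=(f,\hat Rf')$, with norm $\|\cdot\|_R$. In these coordinates
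\begin{equation}\label{St}
\hat R\,\cH=\lambda^{-1}(N-n)+\hat R\hat v,\qquad
N=\sum_{i=1}^2\Big(-\partial_{x_i}x_i\partial_{x_i}+\frac{m^2}{4x_i}+\frac{x_i}4\Big).
\end{equation}

Let $\ell_p(x)$ be the normalized Laguerre function proportional to $x^{m/2}e^{-x/2}L_p^m(x)$. The products $e_p=\ell_{p_1}(x_1)\ell_{p_2}(x_2)$ are orthonormal for $(\cdot,\cdot)$, and $Ne_p=(p_1+p_2+m+1)e_p$. Moreover
\begin{equation}\label{rec}
x\ell_p=(2p+m+1)\ell_p-q(p+1)\ell_{p+1}-q(p)\ell_{p-1},
\end{equation}
where $q(p)=\sqrt{p(p+m)}$ for $p\ge0$ and $q(p)=0$ for $p<0$. The $e_j$ with $j_1+j_2=d-1$ are the parabolic states of the shell. By (\ref{rec}) they are also orthonormal for $\langle\cdot,\cdot\rangle$.

Fix such a $j$ and take $a=(j_1+\frac12)/d$ in (\ref{par}), so that $a_i=h(j_i+\frac12)$. Put
\begin{equation}\label{kap}
\kappa^2=1+\frac m{\min(j_1,j_2)+\frac12}\le1+2m,\qquad \omega=h\kappa,\qquad\omega^2\le2h .
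\end{equation}
For a smooth function $f=\sum f_ke^{ik\cdot\theta}$ on the torus define
\[
\Phi f=\sum_{k:\ j_1+k_1\ge0,\ j_2+k_2\ge0}f_k\,e_{j+k}.
\]
Then $\Phi1=e_j$ and $\|\Phi f\|\le\|f\|_{H^0}$, where $H^s$ denotes the Sobolev spaces of the torus.

\begin{lemma}
The function $\Phi f$ lies in the domain of $\cH$. There are operators $B_i$ with $\|B_if\|_{H^s}\le C_s\kappa\|f\|_{H^{s+1}}$ such that
\begin{equation}\label{int}
(N-n)\Phi f=\Phi Df,\qquad \hat X_i\Phi f=\Phi(X_i+hB_i)f .
\end{equation}
Furthermore,
\begin{equation}\label{Hardy}
\|\hat R^{-1/2}\Phi f\|^2\le\frac{Cn}{2m+1}\,\|f\|_{H^0}\|f\|_{H^1}.
\end{equation}
\end{lemma}

\begin{proof}
The first identity in (\ref{int}) is immediate. For the second, suppress the index $i$ and the other coordinate. The recurrence (\ref{rec}) gives it with
\[
(Bf)_k=2kf_k-[q(j+k)-q(j+\tfrac12)]f_{k-1}-[q(j+k+1)-q(j+\tfrac12)]f_{k+1}.
\]
The truncation in $\Phi$ causes no error, because $q(0)=0$. The function $q$ is concave and increasing on $[0,\infty)$ and vanishes on $(-\infty,0]$. Hence $|q(p)-q(p_0)|\le|p-p_0|\,q(p_0)/p_0$ for $p_0>0$ and all real $p$. At $p_0=j+\frac12$ the last ratio is at most $\kappa$. This bounds $B$.

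Now let $F$ satisfy $NF=n'F$. Up to a dilation, $F$ is a hydrogen eigenfunction with principal quantum number $n'$. Both $(F,F)$ and $(F,(x_1+x_2)^{-1}F)$ are diagonal in the angular momentum $l\ge m$. The textbook mean values of $r^{-1}$ and $r^{-2}$ are $n'^{-2}$ and $n'^{-3}/(l+\frac12)$ [17]. They show that the second form is $1/(2l+1)$ times the first. Thus
\begin{equation}\label{shell}
\|\hat R^{-1/2}F\|^2\le\frac{2n}{2m+1}\|F\|^2 .
\end{equation}
Split $f$ into parts $f^{(\nu)}$ with $k_1+k_2=\nu$. Each $\Phi f^{(\nu)}$ lies in one eigenspace of $N$. Put $L=\|f\|_{H^1}/\|f\|_{H^0}\ge1$. The Cauchy--Schwarz inequality gives
\[
\Big(\sum_\nu\|f^{(\nu)}\|_{H^0}\Big)^2\le\sum_\nu\frac L{L^2+\nu^2}\ \sum_\nu\Big(L+\frac{\nu^2}L\Big)\|f^{(\nu)}\|_{H^0}^2\le C\|f\|_{H^0}\|f\|_{H^1}.
\]
With (\ref{shell}) and the triangle inequality, this proves (\ref{Hardy}).

Finally, each $e_p$ is in the domain of $\cH$. By (\ref{St}), (\ref{rec}) and (\ref{shell}), $\|e_p\|_R$ and $\|\cH e_p\|_R$ grow at most polynomially in $p$. The coefficients $f_k$ decrease rapidly and $\cH$ is closed, so $\Phi f$ is in the domain.
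\end{proof}

\begin{proof}[Proof of Theorem 1]
Take $\tilde u=u$ if $\lambda\le n$, and $\tilde u=u_0$ if $\lambda>n$. Put
\[
\tilde g=(v-w)\tilde u-1,\qquad f_0=\lambda^{-1}D\tilde u+R\tilde g .
\]
In the first case $f_0=0$, and in the second $\tilde g=0$. By Lemma 1, in both cases
\begin{equation}\label{bds}
\begin{gathered}
\|\tilde u\|_1\le C,\qquad\|\tilde u\|_2\le Cn^{1/3},\qquad\|\tilde u\|_3\le Cn,\\
\|\tilde g\|_1\le C,\qquad\|\tilde g\|_1\|\tilde g\|_2\le C,\qquad\|f_0\|_1\le Ch .
\end{gathered}
\end{equation}

Let $U=\Phi\tilde u$ and $K=(X_1+hB_1)(X_2+hB_2)-X_1X_2$. By (\ref{St}) and (\ref{int}), the remainder $\varrho=\hat R[(\cH-w)U-e_j]$ is exactly
\begin{equation}\label{rem}
\varrho=\Phi f_0+\frac h2\Phi(B_1+B_2)\tilde g+\hat R\,\Phi K\tilde u .
\end{equation}
We claim that
\begin{equation}\label{est}
\|\varrho\|\le C\omega,\qquad\|\hat R^{-1/2}\varrho\|^2\le Ch .
\end{equation}
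The first term of (\ref{rem}) satisfies both bounds, by (\ref{bds}) and (\ref{Hardy}).

The second term has norm at most $C\omega\|\tilde g\|_1$. By (\ref{Hardy}) and (\ref{kap}), its squared weighted norm is at most
\[
\frac{Cn}{2m+1}\,h^2\kappa^2\,\|\tilde g\|_1\|\tilde g\|_2\le Ch .
\]

For the third term, Lemma 2 and (\ref{bds}) give
\[
\|\Phi K\tilde u\|+\|\hat R\Phi K\tilde u\|\le C\big(\omega\|\tilde u\|_1+\omega^2\|\tilde u\|_2+\omega^3\|\tilde u\|_3\big)\le C\omega ,
\]
because $\omega^2n\le2$. Its squared weighted norm is $(\Phi K\tilde u,\hat R\Phi K\tilde u)\le C\omega^2\le Ch$. This proves (\ref{est}).

Put $\psi_j=(\cH-w)^{-1}e_j$ and $\vartheta=\hat R^{-1}\varrho$. Then $U-\psi_j=(\cH-w)^{-1}\vartheta$, and the resolvent has physical norm at most $1/\eta$. So
\begin{equation}\label{norm}
\|\vartheta\|_R\le Ch^{1/2},\qquad\|U-\psi_j\|_R\le Ch^{1/2}.
\end{equation}
The diagonal matrix element is more accurate, by the usual stationary principle. Since $\cH$ is real, its resolvent is symmetric for the bilinear form $[f,f']=\int ff'\hat R\,dx_1dx_2$. Therefore
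\[
[e_j,\psi_j]=[e_j,U]-[U,\vartheta]+[(\cH-w)^{-1}\vartheta,\vartheta].
\]
The middle term is at most $\|U\|\,\|\varrho\|\le C\omega$, and the last is $O(h)$. By (\ref{int}), the first is $\{R\tilde u\}+O(\omega)$. If $\lambda>n$, then $u-\tilde u=O(1/\lambda)=O(h)$. Hence, for every state of the shell and every field,
\begin{equation}\label{one}
|\langle e_j,\psi_j\rangle-\{Ru\}|\le Ch\kappa .
\end{equation}

It remains to average over $j$. The mean of $\kappa$ is at most $C\sqrt{n/d}$, so the mean error in (\ref{one}) is at most $C/\sqrt{nd}$. By Lemma 1, $\{Ru\}$ is Lipschitz in $(A_i,c_i)$, uniformly in $\lambda$. Along (\ref{par}) these parameters are monotone in $a$, with total variation $O(\sqrt{1-b})$. The midpoint sum over the $d$ values of $a$ therefore differs from the integral (\ref{Gcl}) by $O(\sqrt{1-b}/d)=O(1/\sqrt{nd})$.
\end{proof}

\subsection{The chaoticity parameter}

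Put ${\cal W}(\lambda)=W(\mu_{\lambda,0})$.

\begin{theorem}
{\rm(i)} The function ${\cal W}$ is continuous and positive on $[0,\infty]$. For fixed $m$,
\begin{equation}\label{ae}
\chp=\lambda{\cal W}(\lambda)\,(1+o(1))\qquad(n\to\infty),
\end{equation}
uniformly in $\gamma>0$. Moreover ${\cal W}(\infty)=2(1-\sin x_0)\approx0.6528$, where $x_0=\cos x_0$.

{\rm(ii)} Let $\epsilon<0$ be fixed, $n\to\infty$ and $m/n\to b_*<1$. Then $S\to\mu_{\infty,b_*}$ weakly, and
\begin{equation}\label{lin}
\frac{\chp}{n}\to\frac{W(\mu_{\infty,b_*})}{64|\epsilon|^3}>0 .
\end{equation}
For $b_*=0$ the right side is approximately $0.0102/|\epsilon|^3$.

{\rm(iii)} The equation $\lambda{\cal W}(\lambda)=1$ has a smallest root $\lambda_->0$ and a largest root $\lambda_+<\infty$. For fixed $m$, every scaled energy $\epsilon_c$ at which $\chp$ crosses unity has the form
\begin{equation}\label{crit}
\epsilon_c=-\frac14\Big(\frac n{\lambda_c}\Big)^{1/3},\qquad\lambda_--o(1)\le\lambda_c\le\lambda_++o(1).
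\end{equation}
\end{theorem}

\begin{proof}
{\it Continuity of the measures.} Parseval's identity applied to (\ref{pk}) gives
\begin{equation}\label{Par}
1-p_0\le\sum_kk^2p_k=\frac{\lambda^2}{2\pi}\int_0^{2\pi}(v-\bar v)^2dt .
\end{equation}
So $\mu_{\lambda,b}$ is weakly continuous in $\lambda$ at $0$. It is continuous on $(0,\infty)$ by (\ref{sol}), and at $\infty$ by (\ref{main}). By Lemma 1, its Stieltjes transform is continuous in $b$, uniformly in $\lambda$. Theorem 1 thus gives $S\to\mu_{\lambda_*,b_*}$ whenever $n\to\infty$, $\lambda\to\lambda_*\in[0,\infty]$ and $b\to b_*<1$.

{\it Continuity of the width.} Suppose $S_n\to\mu$ weakly and $\mu$ has no atoms. Then $W(\mu)>0$, and the distribution functions converge uniformly. Let $I$ be a shortest interval with $\mu(I)=1/2$. If every interval obtained by enlarging $I$ at both ends has weight above $1/2$, it follows that $W(S_n)\to W(\mu)$. This condition holds when the support of $\mu$ is connected, which covers $\mu_{\infty,b}$ and $\mu_{0,0}$.

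Now let $b=0$ and $0<\lambda<\infty$. Here $\bar v=2a(1-a)(3+2\cos\delta)$ has range $[0,5/2]$ and null level sets, so there are no atoms. Each $p_k$ is real-analytic in $(a,\delta)$, and we check that it does not vanish identically. As $a\to0$ we have $p_0\to1$ and
\[
v=4a(1-\cos(s+\delta))(1-\cos s)+O(a^2),\qquad t=s-\sin s+O(a).
\]
For $k\ne0$, integration by parts shows that the amplitude in (\ref{pk}) equals $(\lambda/2\pi k)\int e^{ikt}v\,dt+O(a^2)$. Its mean over $\delta$ is
\[
-\frac{4a\lambda}{k|k|}\,J'_{|k|}(|k|)+O(a^2).
\]
The leading term is not zero, since the first positive zero of the Bessel derivative $J'_k$ exceeds $k$ [18, \S15.3]. Thus $p_k>0$ almost everywhere, and the support of $\mu_{\lambda,0}$ is the union of all the bands $k/\lambda+[0,5/2]$.

For $\lambda\ge2/5$ this union is the whole line. For $\lambda<2/5$ the bands are disjoint, and the condition on $I$ could fail only if a collection of whole bands had weight $1/2$. The law $\mu_{\infty,0}$ of $v$ has variance $1$, so by (\ref{Par}) the band $k=0$ has weight at least $1-\lambda^2>21/25$. No such collection exists.

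{\it The three statements.} We have shown that ${\cal W}$ is continuous and positive. Any sequence of fields has a subsequence along which $\lambda\to\lambda_*\in[0,\infty]$. Along it, $W(S)$ and ${\cal W}(\lambda)$ both tend to ${\cal W}(\lambda_*)$. This proves (\ref{ae}).

The density of $\mu_{\infty,0}$ decreases on $(0,4)$, so ${\cal W}(\infty)$ is its median. The distribution function at $y=2(1-\cos x)$ is $(x+\sin x)/\pi$. It equals $1/2$ at $x=\pi/2-x_0$, which completes (i).

Part (ii) is the case $\lambda=n/(64|\epsilon|^3)\to\infty$. Part (iii) follows from (\ref{ae}) and (\ref{scal}), because $\lambda{\cal W}(\lambda)$ is continuous and tends to $0$ and $\infty$ at the two ends.
\end{proof}

By the classical scaling law, $\Lambda T$ does not depend on $n$ at fixed $\epsilon$ and $b$. Eq.~(\ref{lin}) therefore contradicts (\ref{claim}). The limiting shape (\ref{MP}) has compact support, and it is the same at all $\epsilon<0$, on both sides of the classical transition. For $m=0$ the mean survival amplitude of the shell tends to its Fourier transform,
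\[
e^{-2i\tau}\big(J_0(2\tau)+iJ_1(2\tau)\big),
\]
where $\tau$ is the time multiplied by $\gamma^2n^4/8$. The squared modulus decays as $1/\pi\tau$, and not exponentially.

The leading term of (\ref{lin}) gives $\chp=1$ at $\epsilon\approx-0.217\,n^{1/3}$. For $n=10$ this is $-0.47$, close to the value $-0.45$ found in [1]. For $n=100$ it is $-1.0$. These two numbers are only indicative, since $\lambda\approx1.5$ is not large. The drift to $-\infty$ is proved by (\ref{crit}).

The same growth occurs with no chaos at all. Replace $\rho^2$ by $r^2$ in $H$. The system is then spherically symmetric, and integrable at every $\epsilon$. The estimates above used only that $v$ is a non-negative quadratic form in $X_1,X_2$, so they hold with $v=R^2$. For $m=0$ the uniform distribution on the half-disc makes $R^2$ uniform on $[0,4]$, whence $\chp/n\to1/(32|\epsilon|^3)$. This is about three times the value for the diamagnetic problem.

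\subsection{Regular motion above the threshold}

According to [1], recurrences after one period $T=2\pi n^3$ should be damped by the factor $\exp(-\Gamma_{spr}T)=\exp(-2\pi\chp)$. We show that the shell has a basis in which almost all states return undamped.

Let $m=0$. Let $M$ be the compression of $\hat v$ to the shell, with orthonormal eigenvectors $\chi_\alpha$ and eigenvalues $\sigma_\alpha$. These are the eigenstates of $\Sigma$ [14].

\begin{theorem}
For every fixed $\lambda>0$, however large,
\begin{equation}\label{rev}
\frac1n\sum_{\alpha=1}^n\Big|\langle\chi_\alpha,e^{-iT(H-E_n)}\chi_\alpha\rangle-e^{-2\pi i\lambda\sigma_\alpha}\Big|\to0\qquad(n\to\infty).
\end{equation}
\end{theorem}

\begin{proof}
Let $\Xi_n$ be the joint distribution of $(\sigma_\alpha,y)$, where $\alpha$ is uniform and $y$ follows the spectral measure of $\cH$ in $\chi_\alpha$. For an integer $p\ge0$,
\begin{equation}\label{joint}
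\int\frac{\sigma^p}{y-w}\,d\Xi_n=\frac1n\sum_j\langle M^pe_j,\psi_j\rangle .
\end{equation}
By (\ref{int}), the element of $M$ between $e_{j+(l,-l)}$ and $e_j$ is $(Rv)_{(l,-l)}+O(h)$, and by (\ref{rec}) it vanishes for $|l|>1$. The coefficient $(Rv)_{(l,-l)}$ is the $l$-th Fourier coefficient of $\bar v$ in $\delta$, a polynomial in $a$. Hence $M$ is uniformly bounded, and for $j_1,j_2\ge p$
\[
M^pe_j=\sum_{|l|\le p}\big[(\bar v^p)_l+O(h)\big]e_{j+(l,-l)} .
\]
For $n\ge\lambda$, Eqs.~(\ref{norm}) and (\ref{int}) give $\langle e_{j+(l,-l)},\psi_j\rangle=(Ru)_{(l,-l)}+O(h^{1/2})$. So (\ref{joint}) tends to $\int_0^1\{\bar v^pRu\}\,da$.

As in Lemma 1, this limit is the integral of $\sigma^p/(y-w)$ against the distribution $\Xi$ of $(\bar v,\bar v+k/\lambda)$ with weights $p_k$. The measures $\Xi_n$ are tight, since $\sigma$ is bounded and the $y$-marginals converge. The test functions used determine the limit, so $\Xi_n\to\Xi$ weakly.

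On the support of $\Xi$ we have $e^{-2\pi i\lambda(y-\sigma)}=1$. The numbers
\[
z_\alpha=e^{2\pi i\lambda\sigma_\alpha}\langle\chi_\alpha,e^{-2\pi i\lambda\cH}\chi_\alpha\rangle
\]
therefore have a mean that tends to $1$. They lie in the unit disc, so $|1-z_\alpha|^2\le2\,{\rm Re}(1-z_\alpha)$. Since $2\pi\lambda\cH=T(H-E_n)$, this gives (\ref{rev}).
\end{proof}

Thus the strength function of a typical $\chi_\alpha$ is a comb of sharp lines with spacing $D_0$. Different states have shifted combs, and the average over the shell fills the gaps between the lines.

\section{Conclusion}

We have replaced the numerical test of [1], made on one shell, by a limit law valid for all highly excited shells and all fields. The strength function is given by (\ref{mu}), with error $O(1/n)$ in the Stieltjes transform at fixed $m$. At fixed scaled energy it becomes the Marchenko--Pastur law (\ref{MP}).

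At fixed $m$, the parameter $\chp$ is asymptotically a function of $\gamma^2n^7$ alone. It measures the overlap of Coulomb shells, and in that role Eq.~(\ref{ae}) determines it completely. It does not locate the classical transition to chaos. It diverges at every fixed scaled energy, it does so for an integrable perturbation as well, and it can be arbitrarily large while the motion over a Kepler period remains coherent.

Two quantitative points are left open. We have not evaluated the constant $C(w)$, so the theorems give no numerical error bar at $n=10$. We have also not computed the roots of $\lambda{\cal W}(\lambda)=1$, or shown that $\lambda_-=\lambda_+$. That question now concerns only the explicit measure (\ref{mu}).

\end{document}
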